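# A one-induction proof of Chapoton's theorem on the two-parameter tree series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapoton defined a tree-indexed series with coefficients in $\mathbb Q(q)[x]$. He proved that its values at $q$-integers enumerate decreasing colourings of trees, and that a limit at $x=-1/q$ gives his series $\overline\Omega_q$. We derive these results from one identity: the signed sum over all deletions of leaves acts as the shift $n\mapsto n-1$. A short induction proves this identity for all integers $n$ at once. Chapoton's two umbral formulas follow in a few more lines. The proofs quote no external result.

## 1. The theorem

Let $K=\mathbb Q(q)$, and put $[n]=(q^n-1)/(q-1)$ for $n\in\mathbb Z$.

A *tree* is a finite nonempty rooted tree, and $|T|$ is its number of vertices. Throughout, $T_1,\dots,T_k$ denote the *branches* of $T$, that is, the trees left when the root is deleted. A *leaf* is a vertex without children, and $L(T)$ is the set of leaves. The one-vertex tree $\bullet$ has $k=0$, and its vertex is a leaf. For $S\subseteq L(T)$, we write $T-S$ for the result of deleting $S$. It is a tree, except that deleting the leaf of $\bullet$ gives $\varnothing$.

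Chapoton's two series have coefficients $P_T\in K[x]$ and $\overline\Omega_T\in K$. (In [1], $P$ is denoted by a chess pawn.) With the conventions $P_\varnothing=1$ and $\overline\Omega_\varnothing=0$, their defining equations read

$$
q^{|T|}P_T-\sum_{S\subseteq L(T)}(-1)^{|S|}P_{T-S}
=q^{|T|}\bigl(1+(q-1)x\bigr)\prod_{i=1}^kP_{T_i},
\tag{1}
$$

$$
q^{|T|}\overline\Omega_T-\sum_{S\subseteq L(T)}(-1)^{|S|}\overline\Omega_{T-S}
=\begin{cases}
q-1&k=0,\\
q^{|T|-1}\,\overline\Omega_{T_1}&k=1,\\
0&k\ge2.
\end{cases}
\tag{2}
$$

The appendix checks that these are the equations of [1], written coefficient by coefficient.

In each equation, the unknown indexed by $T$ has total coefficient $q^{|T|}-1\neq0$, and every other unknown is indexed by a smaller tree. Hence each system has a unique solution. The same holds for (1) when $x$ is replaced by any element of $K$.

A map $c$ from the vertices of $T$ to $\mathbb Z$ is *weakly* (or *strictly*) *decreasing* if it is so along every path away from the root. Let $|c|$ be the sum of its values.

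**Theorem** (Chapoton [1, Theorems 3.2, 3.3 and 3.7]). *Let $T$ be a tree.*

**(a)** *For $n\ge0$,*
$$P_T([n])=\sum_c q^{|c|},$$
*summed over the weakly decreasing maps $c:T\to\{0,\dots,n\}$.*

**(b)** *For $n\ge1$,*
$$P_T([-n])=(-1)^{|T|}\sum_c q^{-|c|},$$
*summed over the strictly decreasing maps $c:T\to\{1,\dots,n-1\}$.*

**(c)** *The polynomial $P_T$ is divisible by $1+qx$, and*
$$\frac{P_T}{1+qx}\bigg|_{x=-1/q}=\overline\Omega_T .$$

Parts (a) and (c) together are the main result of [1]. Part (b) is stated there with $q$ replaced by $1/q$ and all colours lowered by one. Theorem numbers refer to the arXiv version.

### Previous proofs

The case $q=1$, which relates the classical series $\Omega$ to order polynomials of trees, is due to Wright and Zhao [5], using an observation of Shareshian. I know of two treatments for general $q$.

Chapoton [1] works with insertion operations derived from the pre-Lie operad. For (a), he decomposes weak colourings in two ways. One decomposition involves the series $E$ of all trees, which he removes by an inversion formula [1, Proposition 6.1]. That formula rests on an associativity property of insertion, and on an auxiliary count evaluated at $-1$ colours. For (b), he transforms the functional equation and uses two further decompositions, now of strict colourings. He obtains (c) by passing to the limit in the equation.

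Menous, Novelli and Thibon [4] later gave a derivation that they present as simpler. They embed noncommutative symmetric functions in the dual of the noncommutative Connes–Kreimer Hopf algebra, identify the forest coefficients of the Cauchy series $\sigma_1(XA)$ with quasi-symmetric generating functions, and specialize the alphabet. Their approach also explains the connection with Lie idempotents.

### What is new

The contribution is the proof. We solve a first-order difference equation on all of $\mathbb Z$ and check (1) by one induction, which uses only the distributive law.

This induction replaces the four decompositions of colourings, the series $E$, the inversion formula and the associativity property used in [1]. It treats (a), (b) and the divisibility in (c) together, and it needs none of the Hopf algebras or symmetric functions of [4]. Nor does it assume any polynomiality or reciprocity theorem for colourings, such as those of [3].

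Some ingredients are known. At $q=1$, the difference equation (3) below is Shareshian's recursion for order polynomials; see [5] and [6, §6]. Its $q$-version is in [1, Proposition 4.1]. Identity (4) is equivalent to two intermediate identities of [1], obtained there by separate arguments for positive and negative $n$. What is new is its direct, uniform proof from (3). The final passage to (c) is Chapoton's, written out in full.

## 2. The proof

For $f:\mathbb Z\to K$, put $\nabla f(n)=f(n)-f(n-1)$. Such a function is determined by $f(-1)$ and $\nabla f$, and these can be prescribed freely. Set $W_\varnothing=1$, and define $W_T:\mathbb Z\to K$ for trees $T$ recursively by

$$
W_T(-1)=0,\qquad \nabla W_T(n)=q^n\prod_{i=1}^kW_{T_i}(n).
\tag{3}
$$

**Lemma.** *For every tree $T$ and every $n\in\mathbb Z$,*

$$
\sum_{S\subseteq L(T)}(-1)^{|S|}\,W_{T-S}(n)=q^{|T|}\,W_T(n-1).
\tag{4}
$$

*Proof.* Call the left side $D_T(n)$, and induct on $|T|$. We have $W_\bullet(n)=[n+1]$, so for $T=\bullet$ the claim is $[n+1]-1=q[n]$, which holds.

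Let $k\ge1$. Both sides of (4) vanish at $n=-1$, because every $T-S$ is nonempty and $W_T(-2)=-q^{-1}\prod_iW_{T_i}(-1)=0$. It remains to compare their differences.

Choosing $S\subseteq L(T)$ means choosing a set $S_i\subseteq L(T_i)$ for each $i$, and the branches of $T-S$ are the nonempty $T_i-S_i$. Hence (3), distributivity and the induction hypothesis give

$$
\nabla D_T(n)=q^n\prod_iD_{T_i}(n)
=q^{|T|}\,q^{n-1}\prod_iW_{T_i}(n-1)
=q^{|T|}\,\nabla W_T(n-1).\qquad\blacksquare
$$

*Proof of the theorem.* By (4) and (3),

$$
q^{|T|}W_T(n)-D_T(n)=q^{|T|}\,\nabla W_T(n)=q^{|T|}\,q^n\prod_iW_{T_i}(n).
$$

Since $q^n=1+(q-1)[n]$, this is (1) at $x=[n]$. By uniqueness,

$$
P_T([n])=W_T(n)\qquad\text{for all }n\in\mathbb Z.
\tag{5}
$$

**Parts (a) and (b).** Summing (3) upwards and downwards from $-1$ gives, for $n\ge0$ and $n\ge1$ respectively,

$$
W_T(n)=\sum_{j=0}^{n}q^{j}\prod_iW_{T_i}(j),
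\qquad
W_T(-n)=-\sum_{j=1}^{n-1}q^{-j}\prod_iW_{T_i}(-j).
$$

Read $j$ as the colour of the root, and expand the factors $W_{T_i}$ in the same way. This gives one summation index for each vertex. In the first formula, a child's index runs from $0$ to its parent's index. In the second, it runs from $1$ to one less than its parent's index, and each vertex contributes a minus sign. These are the sums in (a) and (b).

**Part (c).** Put $z=1+qx$. Since $[-1]=-1/q$ and $W_T(-1)=0$, equation (5) shows that $z$ divides $P_T$ for every tree $T$. Let $\omega_T$ be the coefficient of $z$ when $P_T$ is written as a polynomial in $z$; in particular $\omega_\varnothing=0$. We must show that $\omega_T=\overline\Omega_T$.

The right side of (1) equals

$$
q^{|T|-1}\bigl(1+(q-1)z\bigr)\prod_{i=1}^k\bigl(\omega_{T_i}z+O(z^2)\bigr).
$$

Its coefficient of $z$ is $q-1$ if $k=0$, is $q^{|T|-1}\omega_{T_1}$ if $k=1$, and is $0$ if $k\ge2$. Taking the coefficient of $z$ in (1) therefore shows that $\omega$ satisfies (2). By uniqueness, $\omega=\overline\Omega$. $\blacksquare$

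## 3. The umbral formulas

The main theorem is now proved. For completeness, we deduce the two remaining theorems of [1].

Carlitz's $q$-Bernoulli numbers [7] are defined by $\beta_0=1$ and $q(q\beta+1)^n-\beta_n=\delta_{n,1}$ for $n\ge1$, where $\beta^j$ is replaced by $\beta_j$ after expansion. Let $\Psi:K[x]\to K$ be the linear map with $\Psi(x^n)=\beta_n$. By linearity, the definition gives

$$
q\,\Psi\bigl(g(1+qx)\bigr)-\Psi(g)=(q-1)g(0)+g'(0)\qquad(g\in K[x]).
\tag{6}
$$

**Corollary** ([1, Theorems 4.2 and 4.5]). *Let $f=\prod_iP_{T_i}$, and let $B_+(T)$ be the tree whose only branch is $T$. Then*

$$
\overline\Omega_T=\Psi(f),\qquad \overline\Omega_{B_+(T)}=\Psi(-xf).
$$

*Proof.* As in [3], we use the powers of $y=1+(q-1)x$ as a basis of $K[x]$. The substitution $x\mapsto1+qx$ sends $y$ to $qy$. So (6) with $g=y^r$ gives $\Psi(y^r)=(r+1)/[r+1]$.

Write $f=\sum_ra_ry^r$, and put

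$$
g=\sum_ra_r\,\frac{y^{r+1}-1}{q^{r+1}-1}.
$$

Then $g(0)=0$, $\;g'(0)=\Psi(f)$ and $g(1+qx)-g(x)=yf$.

The function $n\mapsto g(1+q[n])=g([n+1])$ thus vanishes at $-1$ and has difference $q^nf([n])$. By (3) and (5), it equals $P_T([n])$ for all $n$, so $P_T(x)=g(1+qx)$. Part (c) now gives
$$\overline\Omega_T=g'(0)=\Psi(f).$$

Next apply (6) to $g=P_T-yf$. This gives $(q-1)\Psi(P_T)+\Psi(yf)=\Psi(f)$, that is, $\Psi(P_T)=\Psi(-xf)$. Finally, $\Psi(P_T)=\overline\Omega_{B_+(T)}$ by the first formula applied to $B_+(T)$. $\blacksquare$

The proofs of these formulas in [1] use the coefficients of $\Omega_q$ on corollas and on linear trees, computed in [2], and Carlitz's formula for $\beta_n(1/q)$. None of these is needed here.

## Appendix. Equations (1) and (2) are Chapoton's definitions

This appendix only translates notation. A tree series is written $A=\sum_TA_T\,T/\operatorname{aut}(T)$, and the operator $\Sigma_\alpha$ multiplies $A_T$ by $\alpha^{|T|-1}$.

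For trees $R,U_1,\dots,U_m$, let $R\{U_1,\dots,U_m\}$ be the sum of the $|R|^m$ trees obtained by joining the root of each $U_j$ to some vertex of $R$. Extend this multilinearly. The two operations in Chapoton's equations are grafting and insertion into the series of corollas:

$$
A\curvearrowleft B=A\{B\},\qquad
\mathrm{Crls}\diamond(A,B)=\sum_{m\ge0}\frac1{m!}\,A\{\underbrace{B,\dots,B}_{m}\}.
$$

The definitions in [1] are

$$
q\Sigma_qP-\mathrm{Crls}\diamond(P,-\bullet)
=q\bigl(1+(q-1)x\bigr)\,\mathrm{Crls}\diamond(\bullet,q\Sigma_qP)-\bullet,
\tag{7}
$$

$$
\mathrm{Crls}\diamond(q\Sigma_q\Omega_q,\bullet)-\Omega_q
=\bullet\curvearrowleft\Omega_q+(q-1)\bullet,
\qquad
\overline\Omega_q=\Sigma_{-1/q}\,\Omega_{1/q}.
\tag{8}
$$

The coefficient of $T/\operatorname{aut}(T)$ in $\frac1{m!}A\{B,\dots,B\}$ is

$$
\sum_R A_R\,B_{U_1}\cdots B_{U_m},
$$

where $R$ runs over the subtrees of $T$ that contain the root and whose complement has exactly $m$ components $U_1,\dots,U_m$.

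To see this, note that a tree $T$ has $|T|!/\operatorname{aut}(T)$ distinct labellings. So $A$ is a sum over labelled trees with weights $A_T/|T|!$. Distributing $N$ labels among pieces of sizes $N_0,\dots,N_m$ in all ways turns the weight $1/(N_0!\cdots N_m!)$ into $1/N!$. Each labelled pair $(T,R)$ then arises $m!$ times, once for each ordering of the components.

In particular,

$$
\bigl(\mathrm{Crls}\diamond(A,\pm\bullet)\bigr)_T
=\sum_{\substack{S\subseteq L(T)\\ T-S\ne\varnothing}}(\pm1)^{|S|}A_{T-S},
\qquad
\bigl(\mathrm{Crls}\diamond(\bullet,B)\bigr)_T=\prod_iB_{T_i},
$$

and $(\bullet\curvearrowleft B)_T$ is $B_{T_1}$ if $k=1$ and $0$ otherwise.

Thus (7) is (1), with the convention $P_\varnothing=1$ accounting for the last term $-\bullet$. With $\Omega_\varnothing=0$, the first equation of (8) reads

$$
\sum_{S\subseteq L(T)}q^{|T-S|}\,\Omega_{T-S}(q)-\Omega_T(q)
=\begin{cases}
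q-1&k=0,\\
\Omega_{T_1}(q)&k=1,\\
0&k\ge2.
\end{cases}
$$

Replace $q$ by $1/q$, substitute $\Omega_U(1/q)=(-q)^{|U|-1}\,\overline\Omega_U$ for each tree $U$, and multiply by $(-1)^{|T|}q$. The result is (2).
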